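\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\T}{\mathbb T^n}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\mathbf g}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Sinkhorn algorithm on point clouds and parabolic optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman showed that the Sinkhorn algorithm with regularization $1/k$, run on a sufficiently fine grid or quasi-Monte Carlo system, follows the parabolic optimal transport equation. We remove the hypothesis on the discretization. If the marginals are replaced by arbitrary measures at $W_\infty$-distance $h$, all iterates stay within $C(1/k+h)$ of the flow. No relation between $h$ and $k$ is needed, and both terms are sharp. For $N$ independent samples on the $n$-torus the error is $O(1/k)$ with high probability once $N\ge k^2\log k$ if $n\le3$, which is optimal, and once $N\ge k^{n/2}(\log k)^{4n+4}$ if $n\ge4$, which is optimal up to the power of the logarithm.
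\end{abstract}
\maketitle

\section{Introduction}

When the Sinkhorn algorithm is applied to a continuous transport problem, two approximations are made: the problem is regularized, and the marginals are replaced by point clouds. Berman \cite{Ber} identified the joint limit of the iterates as a parabolic Monge--Amp\`ere equation. His theorem requires clouds that integrate Gaussians of width $k^{-1/2}$ with relative error $O(1/k)$. This excludes coarse grids and most unstructured clouds, and $N$ random points have this accuracy only when $N\gtrsim k^{n/2+2}$. The aim of this paper is to determine what the convergence really requires of the clouds.

\subsection{Background and setup}

Let $\T=\mathbb R^n/\mathbb Z^n$ and $c(x,y)=d(x,y)^2/2$. We keep the hypotheses of \cite[Theorem 1.2]{Ber}: $\mu=e^{-f}dx$ and $\nu=e^{-g}dy$ are probability measures with $f,g\in C^{2,\alpha}(\T)$, and $u_0\in C^{4,\alpha}(\T)$ satisfies $I+\nabla^2u_0>0$. Let $u_t$ solve the parabolic optimal transport equation
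\begin{equation}\label{pde}
\partial_tu_t=\log\det(I+\nabla^2u_t)-g(x+\nabla u_t)+f .
\end{equation}
Given $k\ge2$ and probability measures $\hat\mu,\hat\nu$, put $\e=1/k$ and
\[
Tu(y)=\e\log\int e^{-k(c(x,y)+u(x))}\hat\mu(dx),\qquad
T'v(x)=\e\log\int e^{-k(c(x,y)+v(y))}\hat\nu(dy).
\]
The Sinkhorn iterates are $u^{(k)}_m=S^mu_0$, where $S=T'T$. Write $\|\cdot\|$ for the sup-norm. Berman's estimate is
\begin{equation}\label{berman}
\|u^{(k)}_m-u_{m/k}\|\le C\,\frac mk\,\frac1k .
\end{equation}
It is proved on the grid with $k^n$ points and, for $C^\infty$ data, on grids and quasi-Monte Carlo systems with $k^{p}$ points, for any $p>n/2$.

\subsection{Main results in the torus setting}

Recall that $W_\infty(\mu,\hat\mu)$ is the least $h$ for which some coupling of $\mu$ and $\hat\mu$ is supported in $\{d\le h\}$.

\begin{thm}[Arbitrary point clouds]\label{A}
There is a constant $C=C(f,g,u_0)$ such that, for all $k$ and all probability measures $\hat\mu,\hat\nu$,
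\[
\sup_{m\ge0}\|u^{(k)}_m-u_{m/k}\|\le C\Big(\frac1k+h\Big),\qquad h:=\max\{W_\infty(\mu,\hat\mu),W_\infty(\nu,\hat\nu)\}.
\]
\end{thm}

Thus the iterates converge to the flow whenever $k\to\infty$ and $h\to0$. This includes the range $h\gg k^{-1/2}$, where one Sinkhorn step is not a consistent approximation of \eqref{pde}. For random clouds in dimension $n\ge3$ the error can be much smaller than $h$.

\begin{thm}[Random point clouds]\label{B}
Let $\hat\mu,\hat\nu$ be the empirical measures of independent points $X_1,\dots,X_N\sim\mu$ and $Y_1,\dots,Y_N\sim\nu$. Assume that
\[
N\ge N_k:=\begin{cases}k^2\log k,&n\le3,\\ k^{n/2}(\log k)^{4n+4},&n\ge4.\end{cases}
\]
For every $r\ge1$ there is $C_r=C_r(f,g,u_0)$ such that, with probability at least $1-k^{-r}$,
\[
\sup_{m\ge0}\|u^{(k)}_m-u_{m/k}\|\le C_r/k .
\]
\end{thm}

Since $u_t$ converges exponentially to an optimal transport potential $u_\infty$, we obtain the following.

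\begin{cor}[Approximation of the potential]
In both theorems $u_{m/k}$ may be replaced by $u_\infty$ when $m\ge Ck\log k$. In particular, with $N$ samples and the largest admissible $k$, the algorithm recovers $u_\infty$ in sup-norm with error $O(\sqrt{\log N/N})$ if $n\le3$ and $O(N^{-2/n}(\log N)^{10})$ if $n\ge4$, with high probability.
\end{cor}

\begin{prop}[Sharpness]\label{C}
For estimates that are uniform over bounded sets of smooth data:
\begin{enumerate}
\item neither term in Theorem \ref{A} can be improved, and the term $h$ is needed even on regular grids;
\item the conclusion of Theorem \ref{B} with $r=1$ forces $N\gtrsim k^{\max\{2,n/2\}}\log k$.
\end{enumerate}
\end{prop}

\subsection{Generalizations}

The local density hypothesis can also be removed from Berman's theorem on manifolds, for Lipschitz costs such as $d^2/2$.

\begin{thm}[Compact manifolds]\label{D}
Let $X,Y$ be closed connected Riemannian $n$-manifolds with smooth normalized volume forms $\mu,\nu$. Let $c$ be a Lipschitz cost satisfying the twist and non-degeneracy conditions (A1), (A2) of \cite[\S5]{Ber}. Let $u_t$ be a smooth solution of the parabolic optimal transport equation on $X\times[0,t_*]$. Assume that each set $\{c+u_t+u_t^c=0\}$ is the graph of a diffeomorphism, and that $c$ is smooth near it. Then the estimate of Theorem \ref{A} holds for $m\le kt_*$.
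\end{thm}

\subsection{Relation to previous results}

The closest result is \eqref{berman}. The flow itself is studied in \cite{KSW,Ber}. Berman's grid measures with $N$ points have $h=O(N^{-1/n})$, because $W_\infty$ between densities bounded below is controlled by their uniform distance \cite{GS}. On his grid of $k^n$ points, Theorem \ref{A} therefore improves the factor $m/k$ in \eqref{berman} to $\min\{m/k,1\}$. For $n\ge4$, Theorem \ref{B} uses fewer points than his result for $C^\infty$ data. For $n\le3$ and $C^\infty$ data his structured clouds are more economical than random ones, by Proposition \ref{C}.

Deb, Kim, Pal and Schiebinger \cite{DKPS} prove convergence of the marginals of the iterates, without discretization. Wang \cite{Wa} describes the limit $k\to\infty$ for fixed finite clouds. Other related work is static. Stability of optimal maps in integral norms, under the strong $c$-concavity expressed by (P1) below, is proved in \cite{GMT}. For Sinkhorn fixed points on random clouds, there are $L^2$ bounds with polynomial dependence on $k$ \cite{GNS}, and sup-norm bounds whose dependence on $k$ is exponential in general \cite{Bel}. Gonz\'alez-Sanz, Mordant and Sheng \cite{GMS} found the exponents $1/2$ and $2/n$, and proved them sharp, for unregularized potentials with one sampled marginal. Theorem \ref{B} has both marginals sampled and controls the whole orbit.

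The proof of Theorem \ref{A} replaces consistency by a Moser iteration, in the form of Alikakos \cite{Al}, for exponential moments of the error. The proof of Theorem \ref{B} uses Levi's method of frozen coefficients (see \cite{KM} for Markov chains), a moment inequality from \cite{BBLM}, and the Dacorogna--Moser flow, as in \cite{AST}. Its main point is the bias. The force that a sample point exerts on itself is a gradient, up to the antisymmetric part of a Green function, and this part is small.

\subsection{Organization}

Section \ref{s2} fixes the setup and Section \ref{s3} proves Theorems \ref{A} and \ref{D}. Section \ref{s4} studies the linearized iteration. Theorem \ref{B} is proved in Section \ref{s5} and Proposition \ref{C} in Section \ref{s6}. Section \ref{s7} lists what remains open. The appendix proves a linear estimate.

\section{General setup and preliminaries}\label{s2}

\subsection{The flow}\label{flow}

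Put $t_m=m\e$, $F_t=\mathrm{id}+\nabla u_t$, $A_t=I+\nabla^2u_t$ and
\[
v_t(y)=u_t^c(y)=\sup_x\,(-c(x,y)-u_t(x)),\qquad D_t(x,y)=c(x,y)+u_t(x)+v_t(y).
\]
By \cite[Proposition 4.5 and Appendix B]{Ber}, $u_t$ exists for all $t\ge0$ and is bounded in $C^{4,\alpha'}$ for some $\alpha'>0$. Moreover $C^{-1}I\le A_t\le CI$ and $\|u_t-u_\infty\|\le Ce^{-t/C}$. Our constants depend only on these bounds and on those for $f,g$. The following hold uniformly in $t$.
\begin{itemize}
\item[(P1)] $F_t$ is bi-Lipschitz, $D_t(x,y)\asymp d(F_tx,y)^2$, and $\sqrt{D_t}$ is Lipschitz.
\item[(P2)] If $\bar\gamma_t(x,y)=e^{-kD_t(x,y)}/\int e^{-kD_t(\cdot,y)}\mu$ and $\bar\rho_t(x)=\int\bar\gamma_t(x,\cdot)\,\nu$, then $\bar\rho_t=e^{\dot u_t+O(\e)}$.
\item[(P3)] $(F_t)_*(e^{\dot u_t}\mu)=\nu$, and $\|\dot u_t\|_{C^1}+\|\ddot u_t\|\le a_m$ for $t\ge t_m$, where $a_m\le C$ and $\e\sum_m a_m\le C$.
\end{itemize}
For (P1), let $\phi=u_t+|x|^2/2$. Then $D_t$ is the minimum over $p\in\mathbb Z^n$ of $\phi(x+p)+\phi^*(y)-(x+p)\cdot y$. Each of these functions is comparable to $|\nabla\phi(x+p)-y|^2$ and has gradient $O(|\nabla\phi(x+p)-y|)$. This also shows that $c$ is smooth on a uniform neighborhood of the graph of $F_t$. Property (P2) is the Laplace expansion of \cite[Proposition 4.3]{Ber}, with integrals in place of sums. Property (P3) follows from \eqref{pde}, since $u_t\to u_\infty$ exponentially in $C^4$ by interpolation.

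The function $v_t$ satisfies $\dot v_t\circ F_t=-\dot u_t$. It solves \eqref{pde} with $\mu,\nu$ interchanged and has the same properties.

\subsection{The iteration}

Since $\mu$ and $\nu$ have no atoms, after doubling $h$ there are Borel maps $x\mapsto\hat x$ and $y\mapsto\hat y$ which push $\mu,\nu$ to $\hat\mu,\hat\nu$, take values in the supports, and move points by at most $h$. We write $\hat\psi(x)=\psi(\hat x)$. Put $U_m=u_m^{(k)}$, $V_m=TU_m$, $\kappa=\frac n2\e\log\e$ and
\[
w_m=U_m-u_{t_m},\qquad z_m=V_m-v_{t_m}-\kappa,
\]
\[
\gamma_m=e^{-k(c+U_m+V_m)},\qquad \ell_m=k(U_{m+1}-U_m),\qquad\rho_m=e^{\ell_m}.
\]
Then $\int\gamma_m(\cdot,y)\hat\mu=1$ and $\int\gamma_m(x,\cdot)\hat\nu=\rho_m(x)$. The functions $w_m,z_m$ are uniformly Lipschitz. The operator $S$ preserves order and commutes with constants, so it increases neither the sup-norm nor the oscillation of a difference.

By (P1), $\frac12D_t(x,y)-Ch^2\le D_t(\hat x,y)\le2D_t(x,y)+Ch^2$, and similarly in $y$. Hence
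\begin{equation}\label{Tu}
Tu_t=v_t+\kappa+O(\e+h^2),\qquad T'v_t=u_t+\kappa+O(\e+h^2).
\end{equation}
Since $T$ and $T'$ reverse order, up to errors $O(\e+h^2)$ we have
\begin{equation}\label{range}
\min w_m\le-z_m\le\max w_m,\qquad \min z_m\le-w_{m+1}\le\max z_m .
\end{equation}
The sequence $V_m-\kappa$ is a Sinkhorn orbit for the interchanged data, with error $z_m$, and $z_0=O(\e+h^2)$. We call it the \emph{dual iteration}. By \eqref{range}, upper bounds for both iterations give two-sided bounds.

\begin{lem}\label{const}
We have $\sup_m\|w_m\|\le C(\Omega+\Sigma+\e+h^2)$, where $\Omega=\sup_m\osc w_m$ and
\[
\Sigma=\e\sum_{m\ge0}\Big(\Big|\int e^{\dot u_{t_m}}(\hat\mu-\mu)\Big|+\Big|\int e^{\dot v_{t_m}}(\hat\nu-\nu)\Big|\Big).
\]
Moreover $\Sigma\le Ch$.
\end{lem}

\begin{proof}
Let $\hat\mu_m=e^{\dot u_{t_m}}\hat\mu/\mathcal Z_m$ have mass one. By Jensen's inequality,
\[
\int(\ell_m-\dot u_{t_m})\hat\mu_m\le\log\Big(\mathcal Z_m^{-1}\int\rho_m\hat\mu\Big)=-\log\mathcal Z_m .
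\]
The total variation of $\hat\mu_{m+1}-\hat\mu_m$ is $O(\e a_m)$. Therefore
\[
\int w_{m+1}\hat\mu_{m+1}-\int w_m\hat\mu_m\le C\e|\mathcal Z_m-1|+C\e a_m(\e+\Omega).
\]
Summing gives the bound for $\max w_m$. By \eqref{range}, $\osc z_m\le\Omega+C(\e+h^2)$, so the same argument bounds $\max z_m$, and hence $-\min w_{m+1}$. The last assertion follows from (P3).
\end{proof}

\section{Convergence of the iteration for arbitrary point clouds}\label{s3}

\subsection{Proof of Theorem \ref{A}}

Put $\delta=\e+h$. By Lemma \ref{const} it suffices to show that $\Omega\le C\delta$. Since $\Omega\le C$, we may assume that $\delta$ is small. For $\lambda>0$ put $\Lambda=\lambda\delta$, $\theta=\min\{1,\lambda\e\}$ and, with $t=t_m$,
\[
I_m(\lambda)=\int e^{\lambda\hat w_m+\dot u_t}\mu,\qquad \varphi_m=Tu_t-V_m,\qquad Z_m(y)=e^{\lambda\varphi_m(\hat y)} .
\]
Primes denote the same objects for the dual iteration. By \eqref{Tu},
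\begin{equation}\label{phi}
\varphi_m=-z_m+O(\delta),\qquad \varphi_m'=-w_{m+1}+O(\delta).
\end{equation}

\emph{Step 1: for $s\ge h$, the function $Z^s_m(y)=\sup_{d(y,y')<s}Z_m(y')$ satisfies}
\begin{equation}\label{one}
\int Z^s_m\,\nu\le e^{C(\lambda s^2+\e)}I_m(\lambda).
\end{equation}
Let $\beta_y$ denote expectation with respect to $\bar\gamma_t(\cdot,y)\mu$. For $d(y,y_1)\le2s$ put $\Delta(x)=D_t(\hat x,y_1)-D_t(x,y)$. By (P1), $|\Delta|\le Cs\sqrt{D_t(\cdot,y)}+Cs^2$ and $\beta_y(e^{kD_t/2})\le C$. So $\Delta$ is the sum of a sub-Gaussian variable of scale $Cs\sqrt\e$ and a variable bounded by $Cs^2$. Thus
\begin{equation}\label{subg}
\log\beta_y\big(e^{-p(\Delta-\beta_y\Delta)}\big)\le C(p^2\e+p)s^2\qquad(p\ge0).
\end{equation}
Jensen's inequality in the numerator and \eqref{subg} in the denominator give
\[
e^{-k\varphi_m(y_1)}=\frac{\beta_y(e^{-k(\hat w_m+\Delta)})}{\beta_y(e^{-k\Delta})}\ge e^{-k\beta_y(\hat w_m)-Cks^2}.
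\]
Hence $Z^s_m(y)\le e^{C\lambda s^2}\beta_y(e^{\lambda\hat w_m})$. Integrate and use (P2).

\emph{Step 2: for every $\lambda>0$,}
\begin{equation}\label{two}
I_{m+1}(\lambda)\le e^{\e(a_m+C\Lambda+C\Lambda^2)}\Big((1-\theta)I_m(\lambda)+\theta\int Z_m\,\nu\Big).
\end{equation}
Replacing the weight $e^{\dot u_{t_{m+1}}}$ by $e^{\dot u_t}$ costs the factor $e^{\e a_m}$. Also $\hat w_{m+1}=\hat w_m+\e\log R+O(\e\delta)$, where $R=\hat\rho_me^{-\dot u_t}$.

If $\lambda\le k$, then \eqref{two} follows from $R^\theta\le1-\theta+\theta R$ and
\[
\int e^{\lambda\hat w_m+\dot u_t}R\,\mu=\iint e^{\lambda w_m}\gamma_m\,\hat\mu\,\hat\nu\le\int\Big(\int e^{kw_m}\gamma_m\,\hat\mu\Big)^\theta\hat\nu=\int Z_m\,\nu .
\]
If $\lambda\ge k$, take $y_1=\hat y$ and $s=h$ in the definition of $\Delta$. Then
\[
e^{k\hat w_m(x)}\hat\rho_m(x)=\int \frac{e^{k\varphi_m(\hat y)-k\Delta}}{\beta_y(e^{-k\Delta})}\,\bar\gamma_t(x,y)\,\nu(dy)\le\int e^{k\varphi_m(\hat y)-k(\Delta-\beta_y\Delta)}\,\bar\gamma_t(x,y)\,\nu(dy).
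\]
Divide by $\bar\rho_t(x)$, raise to the power $\lambda\e\ge1$, apply Jensen's inequality and integrate against $\bar\rho_t\mu$. By \eqref{subg} the result is at most $e^{C\e\Lambda^2}\int Z_m\nu$. By (P2), replacing $\bar\rho_t$ by $e^{\dot u_t}$ costs a factor $e^{C\e\Lambda}$. This proves \eqref{two}.

\emph{Step 3: the isoperimetric gain.}
The kernel $k^{n/2}e^{-2kD_t}$ has row and column integrals bounded above and below. So we can fix $\theta_0\in(0,\frac12)$ such that
\begin{equation}\label{EE}
\mu(E'),\ \nu(E)\ge1-\theta_0\quad\Longrightarrow\quad k^{n/2}\iint_{E'\times E}e^{-2kD_t}\mu\,\nu\ge C^{-1}.
\end{equation}
Let $E^s$ be the open $s$-neighborhood of a Borel set $E$. By the isoperimetric inequality, $\nu(E^s)$ grows at rate at least $C^{-1}\nu(E)^{1-1/n}$ until it reaches $1-\theta_0/2$. Hence there is $c_0\in(0,1]$ such that
\[
\nu(E^s)\ge(1+c_0s/r)\,\nu(E)\qquad\text{if } 0<s\le r\le1\text{ and }\nu(E)\le\min\{r^n,1-\theta_0\}.
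\]
Suppose that $\nu(Z_m>q)\le\min\{r^n,1-\theta_0\}$. Applying this to the level sets above $q$ gives
\[
\int Z_m^s\,\nu\ge(1+c_0s/r)\int Z_m\,\nu-c_0qs/r .
\]
Combine this with \eqref{one} and \eqref{two}, noting that $\theta\le\Lambda$. We get $c_1\in(0,\frac12]$ such that, if $\delta\le s\le r\le1$ and $\lambda sr=c_1$, then
\begin{equation}\label{three}
I_{m+1}(\lambda)\le e^{\e(a_m+C\Lambda+C\Lambda^2)}\Big(\big(1-c_1\theta\tfrac sr\big)I_m(\lambda)+\theta\tfrac sr\,q\Big).
\end{equation}

\emph{Step 4: $I_m(\lambda_0)I'_m(\lambda_0)\le C$, where $\lambda_0=\Lambda_0/\delta$ and $\Lambda_0\le c_1$ is a small constant.}
In this step $\lambda=\lambda_0\le k$. By \eqref{one} with $s=\delta$ and \eqref{two}, we always have
\begin{equation}\label{slow}
I_{m+1}\le e^{\e(a_m+C\Lambda_0)}I_m .
\end{equation}
Let $E=\{Z_m>c_1I_m/2\}$. If $\nu(E)\le1-\theta_0$, then \eqref{three} with $r=1$ and $s=c_1/\lambda_0$ improves \eqref{slow} by the factor $e^{-c_1^2\e/2}$. The same holds for $I'$ and $E'=\{Z'_m>c_1I'_m/2\}$. Choose $\Lambda_0$ so that $2C\Lambda_0\le c_1^2/2$. Then $I_{m+1}I'_{m+1}\le e^{2\e a_m}I_mI'_m$, unless both $E$ and $E'$ have measure at least $1-\theta_0$.

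In the latter case, \eqref{phi}, (P1) and \eqref{EE} give
\[
1=\iint e^{-k(c+U_{m+1}+V_m)}\hat\mu\,\hat\nu\ge C^{-1}\exp\Big(\frac k{\lambda_0}\log\frac{c_1^2I_mI_m'}4-Ck\delta\Big),
\]
so $I_mI'_m\le C$. In all cases $I_{m+1}I'_{m+1}\le\max\{C,e^{2\e a_m}I_mI'_m\}$. The claim follows from (P3).

\emph{Step 5: iteration in $\lambda$.}
Let $\lambda_j=2^j\lambda_0$, where $2\le2^j\le2\log(1/\delta)$. Apply \eqref{three} with $\lambda=\lambda_j$, $s=C_12^j\delta$ and $r=c_1/(\Lambda_0C_14^j)$, where $C_1$ is a large constant. Then $\delta\le s\le r\le1$ for small $\delta$. By \eqref{one}, $\int\sqrt{Z_m}\,\nu\le CI_m(\lambda_{j-1})$. So Markov's inequality allows the choice $q=Cr^{-2n}I_m(\lambda_{j-1})^2$. The number
\[
\omega_j:=\frac{c_1\theta s}{2r}\ge\tfrac12\Lambda_0^2C_1^28^j\e
\]
exceeds both $\e(a_m+C\Lambda+C\Lambda^2)$ and $2^{j+1}\e$ if $C_1$ is large. Hence
\begin{equation}\label{moser}
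I_{m+1}(\lambda_j)\le(1-\omega_j)I_m(\lambda_j)+\omega_jC^jI_m(\lambda_{j-1})^2 .
\end{equation}
Put $\mathcal M_m=\max_{i\le m}\big(\log I_i(\lambda_0)-(t_m-t_i)\big)$, so that $\mathcal M_{m+1}\ge\mathcal M_m-\e$. Let $b_0$ be large and $b_j=2C^jb_{j-1}^2$. Then $b_0^{2^j}\le b_j\le e^{C2^j}$. Since the initial error is $O(\delta)$, induction on $m$ in \eqref{moser} gives $I_m(\lambda_j)\le b_je^{2^j\mathcal M_m}$.

As $w_m$ is Lipschitz, $I_m(\lambda)\ge C^{-1}\delta^ne^{\lambda(\max w_m-C\delta)}$. Taking $2^j\ge\log(1/\delta)$ gives $\max w_m\le\mathcal M_m/\lambda_0+C\delta$. Likewise $\max z_m\le\mathcal M'_m/\lambda_0+C\delta$.

By Step 4 and \eqref{slow}, $\log I_i(\lambda_0)+\log I'_{i'}(\lambda_0)\le C+|t_i-t_{i'}|$. So $\mathcal M_m+\mathcal M'_m\le C$, and $\max w_m+\max z_m\le C\delta$. By \eqref{range}, $\osc z_m$ and $\osc w_{m+1}$ are $O(\delta)$. \qed

\subsection{Proof of Theorem \ref{D}}

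The argument above used only (P1)--(P3), the Lipschitz bound on $c$, the volume of balls and the isoperimetric inequality. Since $F_t$ is a diffeomorphism, (A2) shows that $D_t(\cdot,y)$ has a non-degenerate Hessian at its unique zero. So (P1) holds on $[0,t_*]$ by compactness. Property (P2) is Step 2 in the proof of \cite[Theorem 5.7]{Ber}, applied to $\mu,\nu$ themselves. Property (P3) holds on $[0,t_*]$ with $a_m=C$. \qed

\section{The linearized iteration}\label{s4}

We return to the torus and write $|x|=d(x,0)$. In this section $\hat\mu,\hat\nu$ have finite support and
\begin{equation}\label{fine}
h\le\eta^2\sqrt\e,\qquad\text{where}\quad \eta=L^{-2},\quad L=\log k .
\end{equation}
Let $\tau>0$ be a small constant, let $k$ be large depending on $\tau$, and put $J=\lfloor\tau k\rfloor$. Constants do not depend on $\tau$, except in Corollary \ref{decay}. Put
\[
s_j=(j+1)\e,\qquad B(s)=\eta s^{-1/2}+s^{-1/4},\qquad K_s(x)=s^{-n/2}e^{-|x|/\sqrt s}.
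\]
The symbol $\g_s(x)$ stands for $Cs^{-n/2}e^{-|x|^2/(Cs)}$, where $C$ may change from line to line, and $\g=\g_\e$. The periodized centered Gaussian density with covariance $Q$ is $\mathcal N[Q]$. At time $t$ we write $\bar x=F_t^{-1}(y)$.

The derivative of $S$ at $U_m$ acts on the functions $\hat\chi$ as the Markov operator $P_m$ whose kernel, with respect to $dx'$, is
\[
p_m(x,x')=\frac{e^{-f(x')}}{\rho_m(\hat x)}\int\gamma_m(\hat x,y)\gamma_m(\hat x',y)\,\hat\nu(dy).
\]
It is self-adjoint in $L^2(\hat\rho_m\mu)$. If $\chi_1=S(U_m+\chi)-SU_m$, then
\[
e^{k\chi_1(x)}=\int\Big(\int e^{-k\chi}\gamma_m(\cdot,y)\hat\mu\Big)^{-1}\frac{\gamma_m(x,y)}{\rho_m(x)}\,\hat\nu(dy).
\]
Jensen's inequality therefore gives, for both signs,
\begin{equation}\label{hopf}
e^{\pm k\hat\chi_1}\le P_m(e^{\pm k\hat\chi}).
\end{equation}

\subsection{A priori estimates}

Define the slope at scale $\sqrt\e$ by
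\[
[\psi](x)=\e^{-1/2}\sup_{|x'-x|\le\sqrt\e}|\psi(x')-\psi(x)| .
\]

\begin{lem}\label{ker}
Suppose that $[\hat w_m]\le\eta'\sqrt\e$, where $\eta^2\le\eta'\le\eta$. Let $t=t_m$ and $\phi_t=\frac n2\log2\pi-f-\frac12\log\det A_t$. Then, for all $x,x',y\in\T$,
\begin{gather}
\gamma_m(\hat x,y)e^{-f(x)}=\mathcal N[\e A_t(\bar x)^{-1}](x-\bar x)+O(\eta')\g(x-\bar x),\label{k1}\\
z_m(y)=-\hat w_m(\bar x)+\e\phi_t(\bar x)+O(\e\eta'),\qquad w_{m+1}(x)=\hat w_m(x)+O(\e\eta'),\label{k2}\\
\hat\ell_m=\dot u_t+O(\eta'),\qquad\gamma_m(x,y)/\rho_m(x)\le\g(x-\bar x),\label{k3}\\
p_m(x,x')=\mathcal N[2\e A_t(x)^{-1}](x-x')+O(\eta')\g(x-x'),\label{k4}\\
|p_m(x,x')-p_m(x',x)|\le\sqrt\e\,(1+\sup[\hat\ell_m])\,\g(x-x').\label{k5}
\end{gather}
\end{lem}

\begin{proof}
By (P1) and \eqref{fine},
\[
k\big(D_t(\hat x,y)+\hat w_m(x)-\hat w_m(\bar x)\big)=kD_t(x,y)+O(\eta')(1+\sqrt k|x-\bar x|).
\]
Moreover $D_t(x,y)=\frac12A_t(\bar x)(x-\bar x)\cdot(x-\bar x)+O(|x-\bar x|^3)$ and $\sqrt\e\le\eta'$. Exponentiating and integrating gives \eqref{k1} and the first part of \eqref{k2}. Insert the latter in
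\[
e^{k(U_{m+1}-u_t)(x)}=k^{n/2}\int e^{-k(D_t(x,\hat y)+z_m(\hat y))}\nu(dy).
\]
The Hessian of $D_t(x,\cdot)$ at $F_tx$ is $A_t(x)^{-1}$. So the same computation gives the value $e^{k\hat w_m(x)}\det A_t(x)\,e^{f(x)-g(F_tx)}(1+O(\eta'))$. By \eqref{pde} this is the second part of \eqref{k2}. Then \eqref{k3} follows, using $\gamma_m/\rho_m=e^{-k(c+U_{m+1}+V_m)}$.

For \eqref{k4}, convolve two Gaussians and use $(F_t^{-1})_*\nu=e^{\dot u_t-f}dx$. For \eqref{k5}, note that $e^{\hat\ell_m(x)-f(x)}p_m(x,x')$ is symmetric.
\end{proof}

The next lemma is proved in the appendix. In it, either $W_j\equiv1$ for all $j$, or $W_j=K_{s_j}(\cdot-x_*)$ for a fixed point $x_*$. The function $b(s)$ is a non-negative linear combination of $1$, $s^{-1/4}$ and $s^{-1/2}$.

\begin{lem}\label{duh}
Let $1\le l\le J$, and let $r_j$ be times with $|r_{j+1}-r_j|\le\e$. Suppose that for $0\le j<l$ we have $[\psi_j]\le b(s_j)W_j$ and $\psi_{j+1}(x)-\psi_j(x)=\int\Phi_j(x,x')\,dx'$, where
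\begin{gather*}
\big|\Phi_j(x,x')-\mathcal N[2\e A_{r_j}(x)^{-1}](x-x')\,(\psi_j(x')-\psi_j(x))\big|\le\eta\sqrt\e\,b(s_j)W_j(x)\g(x-x'),\\
|\Phi_j(x,x')+\Phi_j(x',x)|\le\e B(s_j)b(s_j)W_j(x)\g(x-x').
\end{gather*}
Given $x_0$, let $H$ be convolution with $\mathcal N[2\e A_{r_{l-1}}(x_0)^{-1}]$, and let $R=\psi_l-H^l\psi_0$. Then
\[
s_l^{-1/2}|R(x_0)|+[R](x_0)\le C(\eta L+\tau^{1/4})\,b(s_l)W_l(x_0).
\]
\end{lem}

We take $\tau$ so small that $C(\eta L+\tau^{1/4})\le\frac12$ in each application. The slope bound then passes to $\psi_l$, provided that $[H^l\psi_0]\le\frac12b(s_l)W_l$.

\begin{prop}\label{apriori}
For all $m\ge0$ we have $[\hat w_m]\le\eta\sqrt\e$ and $[\hat\ell_m]\le B(s_{\min\{m,J\}})$.
\end{prop}

\begin{proof}
For $m=0$ use $w_0=0$ and \eqref{k3} with $\eta'=\eta^2$. Suppose the bounds hold before step $m$. Put $l=\min\{m,J\}$ and $i=m-l$. We apply Lemma \ref{duh} with $W_j\equiv1$ to the steps $i\le j<m$, abbreviating $B=B(s_{j-i})$. Note that $[\hat\ell_j]\le B$ and $\sqrt\e B\le2\eta$.

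\emph{Step 1: the bound for $w$.} Take $b=\eta\sqrt\e$. Let $\bar\gamma,\bar\rho$ be as in (P2) at time $t_j$, and let $M$ be the logarithmic mean of $\hat\rho_j$ and $\bar\rho$. Then $M=e^{\dot u}+O(\eta)$, $[M]\le CB$ and
\[
\hat w_{j+1}-\hat w_j=\e\,\frac{\hat\rho_j-\bar\rho}M+O(\e\eta b)=\int\Phi(\cdot,x')\,dx'+O(\e\eta b),
\]
where
\[
\Phi(x,x')=\frac{\e e^{-f(x')}}{M(x)}\int\big(\gamma_j(\hat x,\hat y)\bar\gamma(x',y)-\gamma_j(\hat x',\hat y)\bar\gamma(x,y)\big)\nu(dy).
\]
The integrand equals $\gamma_j(\hat x',\hat y)\bar\gamma(x,y)(e^\vartheta-1)$, where by (P1)
\[
\vartheta=k(\hat w_j(x')-\hat w_j(x))+O(\eta^2)\big(1+\sqrt k|x-\bar x|+\sqrt k|x'-\bar x|\big).
\]
Expanding the exponential and arguing as for \eqref{k4}, we get
\[
\Phi(x,x')=\mathcal N[2\e A_{t_j}(x)^{-1}](x-x')\,(\hat w_j(x')-\hat w_j(x))+O(\e\eta^2)\g(x-x').
\]
Since $M(x)e^{-f(x)}\Phi(x,x')$ is antisymmetric, $|\Phi(x,x')+\Phi(x',x)|\le\e^{3/2}\eta B\,\g$. The error $O(\e\eta b)$, multiplied by a Gaussian density, can be included in $\Phi$. So Lemma \ref{duh} applies. The term $[H^l\hat w_i]$ vanishes if $i=0$. Otherwise it is at most $C\tau^{-1/2}\|w_i\|\le C\tau^{-1/2}\eta^2\sqrt\e\le b/2$, by Theorem \ref{A}.

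\emph{Step 2: the bound for $\ell$.} Applying \eqref{hopf} to $\chi=\e\ell_j$ and expanding gives
\begin{equation}\label{ell}
\hat\ell_{j+1}=P_j\hat\ell_j+O(\e B^2).
\end{equation}
By \eqref{k4} and \eqref{k5}, Lemma \ref{duh} applies with $b(s)=B(s)$. By \eqref{k3}, $[H^l\hat\ell_i]$ is at most $C+C\eta^2s_l^{-1/2}$ if $i=0$, and at most $C+C\eta\tau^{-1/2}$ otherwise. Both are at most $B(s_l)/2$.
\end{proof}

In particular, \eqref{k2} gives
\begin{equation}\label{what}
\|w_m-\hat w_m\|\le C\e\eta\qquad(m\ge0).
\end{equation}

\subsection{Heat kernel bounds}

\begin{prop}\label{heat}
Let $i\ge0$, $l\le J$ and $|\psi_0|\le K_\e(\cdot-x_*)$. Let $\psi_l$ be either $P_{i+l-1}\cdots P_i\psi_0$ or $P_{i+l}^l\psi_0$. Then
\[
|\psi_l|+\sqrt{s_l}\,[\psi_l]\le CK_{s_l}(\cdot-x_*).
\]
\end{prop}

\begin{proof}
The function $H^l\psi_0$ obeys this bound, by \eqref{conv} below. By \eqref{k4}, \eqref{k5} and Proposition \ref{apriori}, Lemma \ref{duh} applies inductively with $b(s)=C_1s^{-1/2}$, for $C_1$ large.
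\end{proof}

\begin{cor}\label{decay}
If $\osc(\tilde U-u_0)\le C_0\e$, then $\osc(S^m\tilde U-U_m)\le C\e e^{-t_m/C}$, where $C$ depends on $C_0$ and $\tau$.
\end{cor}

\begin{proof}
In the previous proof take $\psi_0=p_i(\cdot,x_*)$, whose integral is $1+O(\eta)$. For $|x_0-x_*|\le\sqrt\tau$ we have $H^J\psi_0(x_0)\ge C^{-1}\tau^{-n/2}$, while $|R(x_0)|\le C(\eta L+\tau^{1/4})\tau^{-n/2}$. So the kernel of $P_{i+J}\cdots P_i$ is bounded below at distances up to $\sqrt\tau$. By composition, there is $l=O(k)$ such that every product of $l$ consecutive $P_j$ has kernel at least $c_2>0$ everywhere.

Let $\chi_m=S^m\tilde U-U_m$. Subtract a constant so that $|k\hat\chi_m|\le a:=\frac k2\osc\hat\chi_m\le C_0$. For one choice of sign, $\pm\hat\chi_m\le0$ on a set of Lebesgue measure at least $\frac12$. By \eqref{hopf}, $e^{\pm k\hat\chi_{m+l}}\le e^a-c_2(e^a-1)/2$. So $\osc\hat\chi_m$ contracts by a fixed factor every $l$ steps. Finally, $\osc\chi_{m+1}\le\osc\hat\chi_m$.
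\end{proof}

\subsection{The Green function}

The iteration also makes sense for measures that are not normalized, so we may differentiate it with respect to the mass at a point. Let $G_m(y,y')$ be the derivative of $V_m(y)$ with respect to the mass of $\hat\nu$ at $y'\in\T$. It is smooth when $y,y'$ avoid the cut loci of the atoms of $\hat\mu$, which form a closed null set. Put
\[
\K=\e\sum_{l=1}^JK_{t_l},\qquad\Gamma=\e\sum_{l=1}^Jt_l^{1-n/2},\qquad \Gamma'=\min\{\sqrt k\,\K(0),\ k\Gamma/\eta\}.
\]
Since $\int K_sK_{s'}\le C\max\{s,s'\}^{-n/2}$, we have $\int\K^2\le C\Gamma$. We shall also use the vector
\begin{equation}\label{ee}
\mathbf e(x,y)=\nabla_yc(\bar x,y)-\nabla_yc(x,y).
\end{equation}
It represents $x-\bar x$ in $\mathbb R^n$, and it is the shortest representative when $x$ is near $\bar x$. So $|\mathbf e|\le C|x-\bar x|$.

\begin{prop}\label{green}
Let $m\le J$.
\begin{enumerate}
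\item The derivative of $U_m(x)$ with respect to the mass of an atom $x'$ of $\hat\mu$ is $O(\K(x-x'))$. With respect to the mass of $\hat\nu$ at $y'$ it is $O(\K(x-F_{t_m}^{-1}y'))$. In particular $|G_m|\le C\K(0)$.
\item For almost every $y$, $\ |(\nabla_1-\nabla_2)G_m(y,y)|\le C\Gamma's_m^{-1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The two derivatives solve the linearized iteration. Their sources at step $j$ are
\[
-\frac{\e}{\rho_j(x)}\int\gamma_j(x,y)\gamma_j(x',y)\hat\nu(dy)\qquad\text{and}\qquad\frac{\e\gamma_j(x,y')}{\rho_j(x)} .
\]
These are bounded by $\e\g(x-x')$ and $\e\g(x-F_{t_j}^{-1}y')$. Apply Proposition \ref{heat} and sum over $j$, using $F_{t_j}^{-1}-F_{t_m}^{-1}=O(t_{m-j})$. The last step, which ends at an arbitrary point $x$, has a Gaussian upper bound by \eqref{k1} and \eqref{k3}.

(2) Put $\psi^{j,y'}(x)=\gamma_j(\hat x,y')/\rho_j(\hat x)$. Then $G_m=-\e\sum_{l=1}^mG_{m,l}$, where, with $i=m-l$,
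\[
G_{m,l}(y,y')=\int\gamma_m(\hat x,y)\,\big(P_{m-1}\cdots P_{i+1}\psi^{i,y'}\big)(x)\,\mu(dx).
\]
The formula
\begin{equation}\label{grad}
\nabla_y\gamma_j(x,y)=k\gamma_j(x,y)\int\big(\mathbf e(x,y)-\mathbf e(x',y)\big)\gamma_j(x',y)\,\hat\mu(dx')
\end{equation}
shows that $\sqrt\e\,|\nabla_y\gamma_j(\hat x,y)|\le\g(x-\bar x)$. So $|\nabla G_{m,l}|\le C\sqrt k\,t_l^{-n/2}$ by Proposition \ref{heat}. This gives the bound $C\sqrt k\,\K(0)$. For the other bound it suffices to prove
\begin{equation}\label{anti}
|(\nabla_1-\nabla_2)G_{m,l}(y,y)|\le C\vartheta\eta^{-1}\sqrt k\,t_l^{-n/2},\qquad\vartheta:=l/\sqrt m ,
\end{equation}
because $\e\sum_l\vartheta\sqrt k\,t_l^{-n/2}\le k\Gamma t_m^{-1/2}$. We may assume that $\vartheta\le1$. Then $\bar x$ moves by $O(\sqrt\e)$ between the times $t_i$ and $t_m$.

Let $\tilde G_{m,l}$ be obtained from $G_{m,l}$ by replacing each of the indices $i,\dots,m-1$ by $m$. It is symmetric in $(y,y')$, since $P_m$ is self-adjoint in $L^2(\hat\rho_m\mu)$. So it remains to estimate $\nabla(G_{m,l}-\tilde G_{m,l})$.

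By Proposition \ref{apriori}, $\sqrt\e\,[\hat\ell_j]\le2(j+1)^{-1/2}$ for $j\le J$. Combine this with \eqref{ell} and the identity
\[
\gamma_{j+1}(x,y)=\gamma_j(x,y)e^{-\ell_j(x)}\Big/\int\gamma_j(\cdot,y)e^{-\ell_j}\hat\mu .
\]
We see that in step $j$ the function $\hat\ell$ changes by $O((j+1)^{-1/2})$, and $\gamma(\hat x,y)$ by at most $(j+1)^{-1/2}\g$. Now $\sum_{j=i}^{m-1}(j+1)^{-1/2}\le2\vartheta$. Hence, for $i\le j\le m$, the kernels $\gamma_j(\hat x,y)$, $\psi^{j,y}$ and $p_j$ differ from their values at $j=m$ by at most $\vartheta\g$. By \eqref{grad}, so does $\sqrt\e\,\nabla_y\psi^{j,y}$.

For $0\le j<l$ let $\psi_j=P_{i+j}\cdots P_{i+1}\psi^{i,y'}$ and $\tilde\psi_j=P_m^j\psi^{m,y'}$, or their images under $\sqrt\e\,\nabla_{y'}$. The increments of $\chi_j=\psi_j-\tilde\psi_j$ are given by
\[
\Phi_j=p_{i+j+1}\cdot(\chi_j(x')-\chi_j(x))+(p_{i+j+1}-p_m)\cdot(\tilde\psi_j(x')-\tilde\psi_j(x)).
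\]
By \eqref{k5}, the antisymmetric parts of $p_{i+j+1}$ and $p_m$ are at most
\[
(i+j+2)^{-1/2}\g\le\vartheta(j+1)^{-1/2}\g\le\vartheta\eta^{-1}\sqrt\e\,B(s_j)\g .
\]
Together with Proposition \ref{heat} for $\tilde\psi_j$, this shows that Lemma \ref{duh} applies inductively to $\chi_j$, with $b(s)=C_1\vartheta\eta^{-1}s^{-1/2}$. Thus $|\chi_{l-1}|\le C\vartheta\eta^{-1}t_l^{-n/2}$. Integrating against $\gamma_m$ or $\nabla_y\gamma_m$ proves \eqref{anti}.
\end{proof}

\section{Convergence of the iteration for random point clouds}\label{s5}

We prove Theorem \ref{B}. By Theorem \ref{A} we may assume that $k$ is large. Put $h=\eta^2\sqrt\e$ and $\mathcal E=\max_{m\le J}\|w_m\|$, and write $\|Z\|_q=(\E|Z|^q)^{1/q}$.

If $n\le3$, then $\Gamma\le C$ and $\K(0)\le C\sqrt k$. If $n\ge4$, then $\Gamma\le Ck^{n/2-2}L$ and $\K(0)\le k\Gamma$. In both cases
\begin{equation}\label{NN}
L\Gamma\le C\e^2N,\qquad L\K(0)+\Gamma'\le C\e N,\qquad N_kh^{\max\{n,2\}}\ge L^4 .
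\end{equation}

\emph{Step 1: the good event.}
There is an event $\mathcal G$ with
\begin{equation}\label{bad}
\mathbb P(\mathcal G^c)\le k^C\exp\big(-L^3N/(CN_k)\big)
\end{equation}
on which \eqref{fine} holds for every pair of probability measures within total variation $10/N$ of $\hat\mu,\hat\nu$.

To see this, let $\varrho$ be a standard mollifier at scale $h_1=h/C$. Put $\sigma=\varrho*(\hat\mu-\mu)$ and $\mathbf b=\nabla\Delta^{-1}\sigma$. The kernel $\nabla\Delta^{-1}(\varrho-1)$ is $O((|x|+h_1)^{1-n})$. Apply Bernstein's inequality on a net of $k^C$ points. It gives $\|\sigma\|\le\frac14\min e^{-f}$ and $\|\mathbf b\|\le h_1$, outside an event of probability $k^C\exp(-Nh^{\max\{n,2\}}/(CL))$. A perturbation of $\hat\mu$ of mass $10/N$ at most doubles these bounds. The flow of $-\mathbf b/(\varrho*\mu+s\sigma)$, $0\le s\le1$, carries $\varrho*\mu$ to $\varrho*\hat\mu$ and moves points by $O(h_1)$. So $W_\infty(\mu,\hat\mu)\le h/2$. The same applies to $\nu$.

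We always have $\mathcal E\le Ck$, since $\|U_{m+1}-U_m\|\le\|U_1-U_0\|\le C$. The random variables in Steps 2--5 are all bounded by a power of $Nk$. By \eqref{bad}, the contribution of $\mathcal G^c$ to their norms $\|\cdot\|_q$, $q\le L$, is therefore $O(k^{-10})$.

\emph{Step 2: fluctuations.} We claim that
\begin{equation}\label{fluct}
\Big\|\max_{m\le J}\|w_m-\E w_m\|\,\Big\|_L\le C\e .
\end{equation}
We use \cite[Theorem 2]{BBLM}. Let $Z$ be a function of independent variables. Let $Z^{(i)}$ be obtained by resampling the $i$th variable, and let $\E'$ average over the new variable. Then, for $q\ge2$,
\[
\|Z-\E Z\|_q\le C\sqrt q\,\Big\|\sum_i\E'(Z-Z^{(i)})^2\Big\|_{q/2}^{1/2}.
\]
Take $Z=w_m(x)$. On $\mathcal G$, move the mass $1/N$ linearly from $X_i$ to its replacement $X'_i$. Proposition \ref{green}(1) gives $|Z-Z^{(i)}|\le CN^{-1}(\K(x-X_i)+\K(x-X_i'))$, and similarly for $Y_i$. The function $\K$ changes by a bounded factor over distances $h$. So the sum of squares is at most $CN^{-1}\int\K^2\le C\Gamma/N$. By \eqref{NN}, $\|Z-\E Z\|_L\le C\e$. Taking the maximum over $m\le J$ and over an $\e$-net of points $x$ costs a factor $(Ck^{n+1})^{1/L}\le C$. As $w_m$ is Lipschitz, \eqref{fluct} follows.

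\emph{Step 3: a one-sided weak formulation.}
Fix $M\le J$ and $x_0$. For $j\le M$ put
\[
A_*=A_{t_M}(x_0),\qquad\sigma_j=s_{M-j},\qquad\zeta_j=\mathcal N[2\sigma_jA_*^{-1}](\cdot-x_0).
\]
Then $|\nabla^i\zeta_j|\le C\sigma_j^{-i/2}K_{\sigma_j}(\cdot-x_0)$ for $i\le4$. For $j<M$ put $\omega_j=e^{f-\dot u_{t_j}}$, which is bounded in $C^2$. Let $\xi_j=\omega_j\zeta_{j+1}$ and $\Xi_j=(\nabla\xi_j)\circ F_{t_j}^{-1}$, and define
\[
\mathcal L_j=\int\xi_j\circ F_{t_j}^{-1}\,(\hat\nu-\nu)-\int\zeta_{j+1}e^f(\hat\mu-\mu),\qquad
\mathcal R_j=\int\Xi_j\cdot\nabla z_j\,(\hat\nu-\nu).
\]
We claim that, almost surely on $\mathcal G$,
\begin{equation}\label{weak}
w_M(x_0)\le C\e+C(\sqrt\tau+\eta)\mathcal E+\e\sum_{j<M}(\mathcal L_j+\mathcal R_j).
\end{equation}

Let $\mathcal I_j=\int\zeta_jw_je^f\hat\mu$. Then $\mathcal I_0=0$. By Proposition \ref{apriori} and \eqref{what}, $\mathcal I_M=w_M(x_0)+O(\e+\eta\mathcal E)$. Also
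\begin{equation}\label{incr}
k(\mathcal I_{j+1}-\mathcal I_j)=k\int\zeta_{j+1}(w_{j+1}-w_j)e^f\hat\mu-k\int(\zeta_j-\zeta_{j+1})w_je^f\hat\mu .
\end{equation}
We now drop the indices $j$ and $t_j$, and write $\zeta=\zeta_{j+1}$. Call a term \emph{negligible} if it is
\[
O\big(\e\sigma^{-1/2}+\e\eta\sigma^{-1}+\e^{3/2}\sigma^{-3/2}+(\sigma^{-1/2}+h\sigma^{-3/2})\mathcal E\big).
\]
Multiplied by $\e$ and summed over $j$, such terms contribute $O(\e+(\sqrt\tau+\eta)\mathcal E)$.

In the last integral of \eqref{incr}, replacing $e^f\hat\mu$ by $dx$ has a negligible effect, by \eqref{what}. The function $k(\zeta_j-\zeta)-\tr(A_*^{-1}\nabla^2\zeta)$ has mean zero and is $O(\e\sigma^{-2})K_\sigma(\cdot-x_0)$. Also $|w(x)-w(x_0)|\le C\sqrt\e(\sqrt\e+|x-x_0|)$. Therefore
\begin{equation}\label{second}
k\int(\zeta_j-\zeta)we^f\hat\mu=\int w\tr(A_*^{-1}\nabla^2\zeta)\,dx+\text{negligible}.
\end{equation}

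For the first integral in \eqref{incr}, use $\zeta\ge0$ and $k(w_{j+1}-w_j)\le\rho e^{-\dot u}-1+C\e$. This bounds it by
\begin{equation}\label{first}
\iint\xi(x)\gamma(x,y)\,\hat\mu\,\hat\nu-\int\zeta e^f\hat\mu+C\e .
\end{equation}
With $\mathbf e$ as in \eqref{ee}, we have exactly $\int\mathbf e\,\gamma\,\hat\mu=\nabla z(y)$. By \eqref{k1}, $\int\mathbf e\otimes\mathbf e\,\gamma\,\hat\mu=\e A(\bar x)^{-1}+O(\e\eta)$. Expand $\zeta$ to second order and $\omega$ to first order about $\bar x$. This gives
\[
\int\xi\,\gamma(\cdot,y)\,\hat\mu=\xi(\bar x)+\Xi(y)\cdot\nabla z(y)+\frac\e2\,\omega\tr(A^{-1}\nabla^2\zeta)(\bar x)+\text{negligible}\cdot K_\sigma(\bar x-x_0).
\]
Integrate against $\hat\nu$, and recall that $F^{-1}_*\nu=\omega^{-1}dx$. The first term, together with the second term of \eqref{first}, gives $\mathcal L_j$. The third term is negligible: replace $\hat\nu$ by $\nu$ and integrate by parts once. The second term gives $\mathcal R_j$ plus
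\[
\int\Xi\cdot\nabla z\,\nu=-\int(z\circ F)\operatorname{div}(\omega^{-1}A^{-1}\nabla\xi)\,dx .
\]
By \eqref{k2} and \eqref{what}, $z\circ F=-w+\e\phi+O(\e\eta)$. The contribution of $\e\phi$ is negligible after an integration by parts, and so is that of $O(\e\eta)$. The divergence differs from $\tr(A_*^{-1}\nabla^2\zeta)$ by $O(\sigma^{-1/2})$ in $L^1$. So this integral cancels \eqref{second}, up to negligible terms. This proves \eqref{weak}.

\emph{Step 4: the bias.}
Clearly $\E\mathcal L_j=0$. We claim that $\e\sum_{j<M}|\E\mathcal R_j|\le C\e$. For $0\le s\le1$ and $y\in\T$, let $V^{s,y}$ and $G^{s,y}$ be the functions $V_j$ and $G_j$ for the target measure
\[
N^{-1}(\delta_{Y_1}+\dots+\delta_{Y_{N-1}}+s\delta_y).
\]
Normalizing this measure shifts $V^{s,y}$ by a constant and multiplies $G^{s,y}$ by $1+O(1/N)$. So Proposition \ref{green} applies to it on $\mathcal G$. Since the $Y_i$ are independent and identically distributed,
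\begin{equation}\label{palm}
\E\mathcal R_j=\E\int\Xi_j(y)\cdot\big((\nabla V^{1,y})(y)-\nabla V_j(y)\big)\,\nu(dy).
\end{equation}
Differentiating the iteration with respect to the mass and the position of the last atom gives
\[
\partial_sV^{s,y}(y_1)=N^{-1}G^{s,y}(y_1,y),\qquad\nabla_yV^{s,y}(y_1)=sN^{-1}\nabla_2G^{s,y}(y_1,y).
\]
Consider the Lipschitz function $\Theta(y)=\int_0^1V^{s,y}(y)\,ds$. Writing $(\nabla V^{1,y})(y)=\int_0^1\partial_s\big(s(\nabla V^{s,y})(y)\big)ds$, we obtain, for almost every $y$,
\[
(\nabla V^{1,y})(y)=\nabla\Theta(y)+\frac1N\int_0^1s\,(\nabla_1-\nabla_2)G^{s,y}(y,y)\,ds .
\]
On $\mathcal G$ the last term is $O(\Gamma's_j^{-1/2}/N)$. Moreover $V^{0,y}$ does not depend on $y$, and $V_j=V^{1,Y_N}$. Hence $\|\Theta-V_j\|\le C\K(0)/N$. Insert this in \eqref{palm} and integrate the term $\nabla(\Theta-V_j)$ by parts:
\[
|\E\mathcal R_j|\le\frac CN\Big(\frac{\K(0)}{\sigma_j}+\frac{\Gamma'}{\sqrt{\sigma_js_j}}\Big)+Ck^{-10}.
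\]
We have $\e\sum_j\sigma_j^{-1}\le CL$ and $\e\sum_j(\sigma_js_j)^{-1/2}\le C$. The claim now follows from \eqref{NN}.

\emph{Step 5: $\|\mathcal E\|_L\le C\e$.}
By Steps 3 and 4, for $m\le J$,
\begin{equation}\label{mean}
\E w_m\le C\e+C(\sqrt\tau+\eta)\,\E\mathcal E .
\end{equation}
Let $w'_m=(TT')^mv_0-v_{t_m}$. The analogue of \eqref{mean} holds for $w'$. On $\mathcal G$ we have $\|w'_m-z_m\|\le\|z_0\|\le C\e$. So $w'_m\circ F_{t_m}=-w_m+O(\e)$, by \eqref{k2} and \eqref{what}. Hence \eqref{mean} also holds for $-\E w_m$. With \eqref{fluct} we get
\[
\|\mathcal E\|_L\le C\e+C(\sqrt\tau+\eta)\|\mathcal E\|_L .
\]
We now fix $\tau$ small enough to absorb the last term.

\emph{Step 6: all times.}
Let $\mathcal E_l=\max_{m\le J}\|S^mu_{t_{lJ}}-u_{t_{lJ+m}}\|$. The flow restarted at time $t_{lJ}$ satisfies the bounds of Section \ref{flow} uniformly in $l$. So $\|\mathcal E_l\|_L\le C\e$ for every $l$. By exponential convergence there is $l_0=O(L)$ such that $\mathcal E_l\le\mathcal E_{l_0}+\e$ for $l\ge l_0$. Hence $\|\sup_l\mathcal E_l\|_L\le C\e$. By Hoeffding's inequality and (P3), also $\|\Sigma\|_L\le C\sqrt{L/N}\le C\e$.

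By Markov's inequality, with probability at least $1-k^{-r}$ the event $\mathcal G$ holds and $\sup_l\mathcal E_l+\Sigma\le C_r\e$. Work on this event. Let $l_*=\lfloor m/J\rfloor$ and write
\[
w_m=\big(S^{m-l_*J}u_{t_{l_*J}}-u_{t_m}\big)+\sum_{l=1}^{l_*}\Big(S^{m-lJ}\big(S^Ju_{t_{(l-1)J}}\big)-S^{m-lJ}u_{t_{lJ}}\Big).
\]
The first term is bounded by $\mathcal E_{l_*}$. By Corollary \ref{decay} for the restarted flow, the $l$th summand has oscillation at most $C_r\e e^{-(l_*-l)/C_r}$. Thus $\Omega\le C_r\e$. Since $h^2\le\e$, Lemma \ref{const} completes the proof. \qed

\section{Sharpness: proof of Proposition \ref{C}}\label{s6}

\emph{The term $1/k$.} Let $\hat\mu=\hat\nu=\mu=\nu=e^{-f}dx$ with $f$ smooth and non-constant, and let $u_0=0$. Then $u_t\equiv0$. For smooth $\psi$, expanding the two Gaussian convolutions gives
\[
S(\e\psi)=\e\psi+\tfrac12\e^2\big(e^{-\psi}\Delta e^\psi-e^{\psi+f}\Delta e^{-\psi-f}\big)+O(\e^3).
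\]
Put $q=-\frac12e^f\Delta e^{-f}\not\equiv0$. Then $S(\e tq)=\e(t+\e)q+O(\e^2(t+\e))$ for $t\le1$. So $\|U_m-\e t_mq\|\le C\e t_m(t_m+\e)$. At a small fixed time the error is therefore at least $\e/C$.

\emph{The term $h$.} Let $\mu^a=(1+a\cos2\pi x_1)dx$ with $a>0$ small, $\nu=dx$ and $u_0=0$. By the maximum principle the flow satisfies
\begin{equation}\label{pert}
u^a_t=-\frac a{4\pi^2}(1-e^{-4\pi^2t})\cos2\pi x_1+O(a^2t).
\end{equation}
For $\hat\mu=\hat\nu=dx$ we have $h\le a$ and $U_m\equiv0$. So the error is at least $a/C$, for every $k$.

Next let $\mu=\nu=dx$, discretized by the regular grid of mesh $a$. Let $u_0=\frac a{8\pi}\cos2\pi x_1$ and $ka^2\ge8\log(1/a)$. For distinct grid points, $c(x,y)-|u_0(x)-u_0(y)|\ge d(x,y)^2/4$. So on the grid $Su_0=u_0+O(\e a^2)$, and hence $U_m=u_0+O(a^2t_m)$. But $u_t=e^{-4\pi^2t}u_0+O(a^2t)$. The error is again at least $a/C$.

\emph{The bound $N\gtrsim k^2\log k$.} Take $a=C_1/k$ in \eqref{pert}, with $C_1$ large. Suppose that the conclusion of Theorem \ref{B} with $r=1$ holds for both $\mu^a$ and $\mu^0=dx$. Then the iterates give a test between $(\mu^a)^{\otimes N}$ and $(\mu^0)^{\otimes N}$ whose two error probabilities are at most $1/k$. The Kullback--Leibler divergence of these laws is at most $Na^2$. By Le Cam's two-point method \cite[Chapter 2]{Ts}, the error probabilities sum to at least $\frac12e^{-Na^2}$. Hence $Na^2\ge\log(k/4)$.

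\emph{The bound $N\gtrsim k^{n/2}\log k$.} Suppose that $\|w_m\|\le C_0\e$ for some $m\ge1$. We can write
\[
e^{kw_m(x)}=\int e^{-kD_{t_m}(x,y)}\pi(dy),
\]
where $\pi$ is a positive measure on the support of $\hat\nu$. By (P1), every ball of radius $\sqrt\e$ has $\pi$-mass at most $Ce^{C_0}$. If $F_{t_m}x$ is at distance $R\sqrt\e$ from the support, it follows that $e^{-C_0}\le Ce^{C_0-R^2/C}$. So the sample must meet every ball of radius $R\sqrt\e$, for some $R=R(C_0)$. There are $\asymp k^{n/2}$ disjoint such balls, each of mass $\asymp k^{-n/2}$. By the coupon collector bound, meeting all of them with probability at least $\frac12$ requires $N\gtrsim k^{n/2}\log k$. \qed

\section{Outlook}\label{s7}

For $n\ge4$ we have not determined the correct power of $\log k$ in Theorem \ref{B}. The loss comes from the requirement that $\eta L$ be small in Lemma \ref{duh}. For $n\ge3$ we have also not determined the error on random clouds when $N$ is far below the threshold. Finally, Theorem \ref{B} is proved here only on the torus.

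\appendix
\section{Proof of Lemma \ref{duh} (frozen coefficients)}

We first record that
\begin{equation}\label{conv}
\g_\sigma*K_s\le CK_{s+\sigma}.
\end{equation}
For $\sigma\le s$ this follows from $K_s(x-x')\le K_s(x)e^{|x'|/\sqrt s}$. For $\sigma\ge s$ it follows from $\g_\sigma(x-x')\le CK_{s+\sigma}(x)e^{|x'|/\sqrt{2s}}$.

Chaining the slope bound gives $|\psi_j(x')-\psi_j(x)|\le C\sqrt\e\,b(s_j)W_j(x)e^{2\sqrt k|x-x'|}$. The exponential factor is absorbed by $\g(x-x')$. Let $\mathcal N$ be the kernel of $H$, let $\sigma=t_{l-j}$, and put
\[
E_j(x,x')=\Phi_j(x,x')-\mathcal N(x-x')(\psi_j(x')-\psi_j(x)),\qquad e_j=\int E_j(\cdot,x')\,dx'.
\]
Then $R=\sum_{j<l}H^{l-1-j}e_j$. Since $A_t(x)$ is Lipschitz in $(t,x)$,
\[
|E_j(x,x')|\le(\eta+|x-x_0|+\sigma)\sqrt\e\,b(s_j)W_j(x)\g(x-x').
\]
Also $E_j$ has the same symmetric part as $\Phi_j$. We claim that the value ($i=0$) and the slope ($i=1$) of $H^{l-1-j}e_j$ at $x_0$ are at most
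\begin{equation}\label{term}
C\e\,b(s_j)\,\sigma^{-i/2}\big(\eta\sigma^{-1/2}+B(s_j)\big)W_l(x_0).
\end{equation}
For $j=l-1$ this is immediate from the bound on $E_j$. For $j<l-1$, the value and each difference quotient have the form $\int\zeta e_j$, where $|\zeta|+\sqrt\sigma|\nabla\zeta|\le\sigma^{-i/2}\g_\sigma(\cdot-x_0)$. Now
\[
2\int\zeta e_j=\iint(\zeta(x)-\zeta(x'))E_j(x,x')+\iint\zeta(x)\big(E_j(x,x')+E_j(x',x)\big).
\]
This is bounded by $C\e\,b(s_j)\sigma^{-i/2}(\eta\sigma^{-1/2}+1+B(s_j))(\g_\sigma*W_j)(x_0)$. So \eqref{term} follows from \eqref{conv} and $B\ge1$.

Finally, for $p\in\{0,\frac14,\frac12\}$ and $i\in\{0,1\}$, splitting the sum at $j=l/2$ gives
\[
\e\sum_{j<l}s_j^{-p}\,t_{l-j}^{-i/2}\big(\eta t_{l-j}^{-1/2}+\eta s_j^{-1/2}+s_j^{-1/4}\big)\le C(\eta L+s_l^{1/4})\,s_l^{(1-i)/2-p}.
\]
Since $s_l\le2\tau$, the lemma follows. \qed

\begin{thebibliography}{99}
\bibitem{Al} N. D. Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations, Comm. Partial Differential Equations 4 (1979).
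\bibitem{AST} L. Ambrosio, F. Stra, D. Trevisan, A PDE approach to a 2-dimensional matching problem, Probab. Theory Related Fields 173 (2019).
\bibitem{Bel} D. Belomestny, Uniform statistical convergence of empirical Sinkhorn potentials with exponential and polynomial dependence on the regularization parameter, arXiv:2608.29152.
\bibitem{Ber} R. J. Berman, The Sinkhorn algorithm, parabolic optimal transport and geometric Monge--Amp\`ere equations, Numer. Math. 145 (2020), 771--836; arXiv:1712.03082.
\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi, P. Massart, Moment inequalities for functions of independent random variables, Ann. Probab. 33 (2005).
\bibitem{DKPS} N. Deb, Y.-H. Kim, S. Pal, G. Schiebinger, Wasserstein mirror gradient flow as the limit of the Sinkhorn algorithm, arXiv:2307.16421.
\bibitem{GMT} A. Gallou\"et, Q. M\'erigot, B. Thibert, Strong $c$-concavity and stability in optimal transport, arXiv:2207.11042.
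\bibitem{GS} N. Garc\'ia Trillos, D. Slep\v cev, On the rate of convergence of empirical measures in $\infty$-transportation distance, Canad. J. Math. 67 (2015).
\bibitem{GMS} A. Gonz\'alez-Sanz, G. Mordant, S. Sheng, Empirical optimal transport potentials: fast rates and a functional central limit theorem, arXiv:2608.00649.
\bibitem{GNS} A. Gonz\'alez-Sanz, M. Nutz, A. J. Stromme, Finite-sample bounds for regularized optimal transport, arXiv:2606.25947.
\bibitem{KSW} Y.-H. Kim, J. Streets, M. Warren, Parabolic optimal transport equations on manifolds, Int. Math. Res. Not. (2012); arXiv:1008.3824.
\bibitem{KM} V. Konakov, E. Mammen, Local limit theorems for transition densities of Markov chains converging to diffusions, Probab. Theory Related Fields 117 (2000).
\bibitem{Ts} A. B. Tsybakov, Introduction to Nonparametric Estimation, Springer, 2009.
\bibitem{Wa} G. Wang, Effective dynamics of the Sinkhorn algorithm in the regime of low entropy regularization, arXiv:2607.00665.
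\end{thebibliography}
\end{document}
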